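\documentclass{llncs}
\usepackage{amssymb,amsmath}

\newtheorem{fact}{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{{\cal T}}
\newcommand{\cF}{{\cal F}}
\newcommand{\prv}{\mathit{prev}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\ex}{\mathit{exit}}
\newcommand{\hint}{\mathit{hint}}
\newcommand{\rk}{\mathit{rank}}
\newcommand{\First}{\mathit{First}}
\newcommand{\Last}{\mathit{Last}}

\begin{document}
\title{Dynamic Color Range Reporting in One Dimension at the Cost of Point Reporting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A one-dimensional color reporting query asks for the distinct colors of the points in an interval. We describe a dynamic $O(N)$-space data structure that answers such queries in $O(\log\log\log U+k)$ time and supports updates in $O(\log\log U)$ expected amortized time. Here $N$ is the number of points, $U$ is the size of the universe, and $k$ is the number of reported colors. More generally, for every $t$ between $\log\log U$ and $\log U$ we obtain update time $O(t)$ and query time $O(1+\log\frac{\log\log U}{\log t}+k)$. This equals the best known trade-off for reporting uncolored points. For colors, only its constant-time end, $t=\log^{\eps}U$, had been attained.
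\end{abstract}

\section{Introduction}
Let $S$ be a set of $N$ integers from $\{0,\ldots,U-1\}$. A \emph{point reporting} query asks for the elements of $S$ in an interval $[a,b]$. In many applications each element belongs to a category, or has a \emph{color}, and only the categories are of interest. A \emph{color reporting} query asks for the colors that occur in $S\cap[a,b]$, each listed once. We study this problem when points are inserted and deleted. Throughout, $k$ is the size of the answer and $\eps$ is an arbitrary positive constant.

Point reporting is the special case in which all colors differ. The general case looks harder, since a range with few colors can hold many points, and one point of the range does not lead us to the other colors. We show that colors can nevertheless be reported within the best known bounds for points, for every update time from $\log\log U$ upwards.

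\paragraph{Previous Work.}
Static point reporting takes $O(1+k)$ time~\cite{MNSW98}, even in linear space~\cite{ABR01}. Mortensen, Pagh, and P\v{a}tra\c{s}cu~\cite{MPP05} solved the dynamic problem in linear space with update time $O(t)$ and query time $O(q(t)+k)$, where
\[
q(t)=1+\log\frac{\log\log U}{\log t},\qquad \log\log U\le t\le\log U .
\]
For $t=\log\log U$ their updates are as fast as those of a van Emde Boas tree, while their queries are exponentially faster than predecessor search.

Dynamic color reporting can be solved with $O(\log N+k)$ query time and $O(\log N)$ update time~\cite{JL93,GJS95}. For a universe of size $N$, Mortensen~\cite{M03} obtained $O(\log\log N+k)$ and $O(\log\log N)$; we quote these bounds from~\cite{NV13}. The closest earlier work is that of Nekrich and Vitter~\cite{NV13}, who achieved $O(1+k)$ query time with $O(\log^{\eps}U)$ amortized update time. Thus they matched the trade-off of~\cite{MPP05} at one end. Later El-Zein et al.~\cite{EMN17} obtained $O(1+k)$ query time in succinct space, for static sets and for a restricted kind of updates. We know of no structure that matches the rest of the trade-off.

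\paragraph{Our Results.}
For every $t$ with $\log\log U\le t\le \log U$, we answer color reporting queries in $O(q(t)+k)$ time and support updates in $O(t)$ expected amortized time, using $O(N)$ space; see Table~\ref{tab:res}. The choice $t=\log^{\eps}U$ gives the internal memory bounds of~\cite{NV13}. The choice $t=\log\log U$ reduces their update time exponentially, and the query time is still $O(k)$ whenever $k\ge\log\log\log U$. Compared with~\cite{M03}, it reduces the search time exponentially at the same update time.

An improvement at any point of our trade-off would also improve the bounds of~\cite{MPP05}, whose authors conjecture that their solution is optimal. We prove no lower bound here, and we do not treat external memory. A second branch of the trade-off in~\cite{MPP05} includes the cost of predecessor search in the update time. With words of $\Theta(\log U)$ bits this cost is $\Theta(\log\log U)$ in the worst case~\cite{PT14}, so that branch gives no better bound in terms of $U$.

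\begin{table}[tb]
\centering
\begin{tabular}{|l|l|c|c|c|}
\hline
Ref. & Query Type & Query Cost & Universe & Update Cost\\ \hline
\cite{MPP05} & Point Reporting & $O(\log\log\log U+k)$ & $U$ & $O(\log\log U)$\\
\cite{MPP05} & Point Reporting & $O(q(t)+k)$ & $U$ & $O(t)$\\ \hline
\cite{JL93,GJS95} & Color Reporting & $O(\log N+k)$ & & $O(\log N)$\\
\cite{M03} & Color Reporting & $O(\log\log N+k)$ & $N$ & $O(\log\log N)$\\
\cite{NV13} & Color Reporting & $O(1+k)$ & $U$ & $O(\log^{\eps}U)$\\ \hline
New & Color Reporting & $O(\log\log\log U+k)$ & $U$ & $O(\log\log U)$\\
New & Color Reporting & $O(q(t)+k)$ & $U$ & $O(t)$\\ \hline
\end{tabular}
\medskip
\caption{Dynamic linear-space data structures in one dimension. The parameter $t$ ranges from $\log\log U$ to $\log U$.}
\label{tab:res}
\end{table}

Our solution has two new components. In Section~\ref{sec:multi} we search for one range in $m$ sets at once, in $O(m+q(t))$ time instead of $O(m\cdot q(t))$. In Section~\ref{sec:rank} we obtain the frequent colors of a range from a slowly changing sample, and we rank the points so that the other colors are found in only $O(k+q(t))$ sets. Section~\ref{sec:main} combines the two.

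We work in the word RAM model with multiplication and words of at least $\log U$ bits. Colors are integers smaller than $U$. All update bounds are expected and amortized, over a sequence that starts with the empty set and does not depend on our random choices. Answers are always correct.

\section{Basic Tools}\label{sec:tools}
Let $w=\log U$; we assume that $w$ is an integer and exceeds a suitable constant. Let $\cT$ be the complete binary tree of depth $w$ with leaves $0,\ldots,U-1$. A node counts as its own ancestor, and $u|d$ is the ancestor of $u$ at depth $d$. For a query $[a,b]$ with $a<b$, we write $v$ for the lowest common ancestor of $a$ and $b$, and $\mu$ for the smallest leaf below the right child of $v$. Thus $a<\mu\le b$. Both are computed in constant time by a most-significant-bit operation~\cite{FW93}.

Let $\prv(e)$ and $\nxt(e)$ be the neighbors of $e\in S$ among the points of its color, with values $-1$ and $U$ if they do not exist. As observed in~\cite{GJS95}, every color in $[a,b]$ has exactly one point $e\in[a,b]$ with $\prv(e)<a$.

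We use the following linear-space structures.
\begin{itemize}
\item A dictionary with $O(1)$ worst-case lookup time and $O(1)$ update time~\cite{DKM94}.
\item A $y$-fast trie, which supports predecessor and successor queries and updates on $O(w)$-bit keys in $O(\log w)$ time~\cite{W83}.
\item A dynamic fusion tree, which supports predecessor, rank, select, and updates on $w^{O(1)}$ keys of $O(w)$ bits in $O(1)$ time~\cite{PT14}.
\item The structure of~\cite{MPP05}. For $\log w\le t\le w$, it supports updates in $O(t)$ time, and in $O(q(t))$ time it returns some point of $S\cap[a,b]$ or reports that there is none.
\end{itemize}
The last structure is of Las Vegas type, with bounds that hold with high probability. Each of our operations calls it once and inherits its guarantee for that call. The rest of a query takes worst-case time.

\paragraph{Grouping.}
To \emph{group} a sorted set with parameter $g$, we keep it divided into groups of consecutive elements. A group with more than $4g$ elements is halved. A group with fewer than $g$ elements is merged with a neighbor, if it has one, and the result is halved if it has more than $3g$ elements. Hence every group has at most $4g$ elements, and at least $g$ unless it is the only group. A new group survives $\Omega(g)$ updates, so $n$ updates cause $O(n/g)$ splits and merges.

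\medskip
The next two lemmas use standard techniques and are proved in the appendix.

\begin{lemma}\label{lem:small}
A set of $w^{O(1)}$ points $(x,y)$ with $O(w)$-bit coordinates and distinct $x$ can be kept in linear space with $O(1)$ update time, so that the $k$ points with $x\in[a,b]$ and $y<c$ are reported in $O(1+k)$ time.
\end{lemma}

\begin{lemma}\label{lem:slow}
A colored set $P$ can be kept in $O(1+w|P|)$ space with $O(w^2)$ update time, so that the following queries are supported.
\begin{enumerate}
\item[(a)] Given $s$ and an interval with $k$ colors, report $\min(s,k)$ of these colors in $O(1+\min(s,k))$ time.
\item[(b)] Given $x$, produce in $O(w^2)$ time a list of points that includes every $l\in P$ such that $l$ is the last point of its color before $x$ and $P\cap(l,x)$ has at most $2w$ colors.
\end{enumerate}
\end{lemma}

\section{Searching in Several Sets}\label{sec:multi}
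In this section we maintain $O(w)$ sets of two-dimensional points. The sets are divided into fixed \emph{families}. Within one set, the $x$-coordinates are distinct leaves of $\cT$, and we identify a point with its leaf. Our goal is to locate a query range in all sets of a family.

Let $\Delta$ be a power of two with $2\le\Delta\le w$, and let $L$ be the least integer with $\Delta^L>w$. Note that $\Delta L\ge\log w$. Let $\gamma=w^6$.

\paragraph{Buckets and Records.}
Each set $X$ is grouped with parameter $\gamma$. The groups are called \emph{buckets}; they are linked in order and stored as in Lemma~\ref{lem:small}. Each bucket has an interval that contains its points, and these intervals partition the universe. The left ends of the intervals, except the first, are the \emph{splitters} of $X$. A split adds one splitter, a merge removes one, and splitters do not change otherwise.

Let $R(X)$ consist of the root of $\cT$ and all ancestors of splitters of $X$. For a node $u$, let $\ex_X(u)$ be the depth of its lowest ancestor in $R(X)$. Every node $u$ that lies in some $R(X)$ has a \emph{record} in a dictionary. The record contains
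\begin{itemize}
\item a vector of $O(w)$ bits that indicates the sets $X$ with $u\in R(X)$;
\item for each $X$, pointers to its smallest and largest splitters below $u$, if any;
\item for each $X$, an integer $\hint_X(u)$.
\end{itemize}
Whenever we write $\hint_X(u)$, we write the current value of $\ex_X(u)$. The hint may become outdated later.

Once $\ex_X(v)$ is known, the bucket of $X$ whose interval contains $\mu$ is found in $O(1)$ time. Indeed, let $u$ be the ancestor of $v$ at that depth. Unless $X$ has only one bucket, one of the extreme splitters below the children of $u$ is the predecessor or the successor of $\mu$ among all splitters of $X$. In the same way $\ex_X(e)$ gives the bucket of a leaf $e$.

\paragraph{Marked Depths.}
A \emph{$j$-block} is an interval of depths $[i\Delta^j,(i+1)\Delta^j)$, and $i\Delta^j$ is its \emph{start}. Its \emph{children} are the $\Delta$ $(j-1)$-blocks inside it. Fix a family $\cF$. Let $\rho=\lceil L/|\cF|\rceil$, and let $j^+$ be the least multiple of $\rho$ greater than $j$. Put $M(u)=\{X\in\cF\mid u\in R(X)\}$. This set is obtained as a bit vector in $O(1)$ time, and it can only shrink as we go down a path.

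Let $e\in X\in\cF$ and $z=\ex_X(e)$. The depths $\ex_Y(e)$, $Y\in\cF$, are the \emph{crossings} of $e$. A depth $p$ with $z<p\le w$ is \emph{marked} for $e\in X$ if it is the start of a $j$-block $Q$, $j<L$, that satisfies one of two conditions:
\begin{description}
\item[(M1)] $Q$ lies in the $(j+1)$-block that contains $z$;
\item[(M2)] $Q$ lies in the $j^+$-block that contains $z$, and $Q$ contains a crossing of $e$.
\end{description}
We maintain the following invariant:
\begin{quote}
$(*)$ If $p$ is marked for $e\in X$ and $e|p$ has a record, then $\hint_X(e|p)=\ex_X(e)$.
\end{quote}
Storing the depth of an ancestor and verifying it at query time goes back to~\cite{ABR01}. Rule (M1), with a binary search on $j$, is essentially the method of~\cite{MPP05}. By itself it requires a separate search for every set. Rule (M2) allows one search to serve the whole family. Bit vectors were used to handle several sets together in~\cite{M06}.

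\begin{fact}\label{fact:list}
Given $e\in X$, its marked depths can be listed in $O(\Delta L)$ time.
\end{fact}
\begin{proof}
We find $z$ by binary search in $O(\log w)$ time. The blocks that satisfy (M1) and start after $z$ are pairwise disjoint, and there are at most $\Delta L$ of them. We visit each of them and search downwards: if a visited $i$-block contains a crossing and $i$ is not a multiple of $\rho$, we \emph{expand} it by visiting its children. A block $[p,p')$ contains a crossing if and only if $M(e|p)\ne M(e|p')$, where $M$ is taken to be empty at depths greater than $w$. So a visit takes $O(1)$ time.

Let $Q$ be a $j$-block that starts after $z$ and contains a crossing. Suppose that the largest block that contains $Q$ but not $z$ is a $j'$-block; it satisfies (M1). The search from this block reaches $Q$ if and only if none of $j+1,\ldots,j'$ is a multiple of $\rho$. This means $j^+\ge j'+1$, which is condition (M2) for $Q$. Hence the search finds exactly the blocks of (M2) that start after $z$.

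A crossing lies in at most $\rho-1$ expanded blocks. Thus there are at most $|\cF|(\rho-1)<L$ expansions, and each costs $O(\Delta)$. \qed
\end{proof}

\paragraph{Answering Queries.}
Suppose that $v$ has a record; then so do all its ancestors. Let $d$ be the depth of $v$, let $d_j$ be the start of the $j$-block that contains $d$, and let $v_j=v|d_j$. Thus $v_0=v$, and $v_L$ is the root. For $X\in M(v)$ we have $\ex_X(v)=d$, so assume that $M(v)\neq\cF$.

By binary search we find the largest $f$ with $M(v_f)=M(v)$ in $O(\log L)$ time. Since $M(v_L)=\cF$, we have $f<L$. The \emph{candidates} are $f$, $f+1$, and the multiples of $\rho$ in $[0,L)$. There are at most $|\cF|+2$ of them.

\begin{fact}\label{fact:hint}
Suppose that $X\in\cF\setminus M(v)$ has a point below $v$. If $i$ is the largest candidate with $X\notin M(v_i)$, then $\hint_X(v_i)=\ex_X(v)$.
\end{fact}
\begin{proof}
Let $e\in X$ lie below $v$. Every $Y\in\cF\setminus M(v)$ satisfies $\ex_Y(e)=\ex_Y(v)$. In particular $z=\ex_X(e)=\ex_X(v)$, and by $(*)$ it suffices to show that $d_i$ is marked for $e$.

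Let $j$ be the largest index with $X\notin M(v_j)$. Then $f\le i\le j<L$ and $d_{j+1}\le z<d_j\le d_i$. So $z$ and $d$ lie in the same $(j+1)$-block. Let $Q$ be the $i$-block that contains $d$. If $i=j$, then $Q$ satisfies (M1).

Suppose that $i<j$. Then $f+1\le j$, and $f+1$ is a candidate, so $i\ge f+1$. Choose $Y\in M(v_{f+1})\setminus M(v)$. We have
\[
d_i\le d_{f+1}\le \ex_Y(e)<d ,
\]
so $Q$ contains a crossing of $e$. By the choice of $i$, none of $i+1,\ldots,j$ is a multiple of $\rho$. Hence $i^+\ge j+1$, and $z$ and $d$ lie in the same $i^+$-block. Thus $Q$ satisfies (M2). \qed
\end{proof}

We go through the candidates $i$ in decreasing order. From the bit vectors we extract the sets $X$ that are missing from $M(v_i)$ for the first time, in $O(1)$ time each. For such a set we read $h=\hint_X(v_i)$ and test whether $h<d$, $X\in M(v|h)$, and $X\notin M(v|(h+1))$. If so, $h=\ex_X(v)$. If not, $X$ has no point in $[a,b]$ by Fact~\ref{fact:hint}. The total time is $O(|\cF|+\log L)$.

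\paragraph{Updates.}
To insert $e$ into $X$, we compute $\ex_X(e)$, add $e$ to its bucket, and write the hints in the existing records at its marked depths. This takes $O(\Delta L)$ time. A deletion changes no hints.

Now suppose that a splitter $x$ of a set $Y$ is added or removed. We first create, delete, or adjust the records on the path from the root to $x$, and we rewrite \emph{all} hints on this path, for all sets. This takes $O(w^2)$ time. Then we rewrite the hints at the marked depths of the $O(\gamma)$ points in the buckets that were split or merged.

We check $(*)$ for any other point $e$ of any set $X$. The value $\ex_X(e)$ depends only on the splitters that bound the bucket of $e$, so it has not changed. The hints required for $e$ before the change are therefore still correct. A new requirement can arise in two ways. First, a record may have been created; it lies on the path to $x$. Second, $\ex_Y(e)$ may have changed to a new value $s$, so that the start $p\le s$ of a block containing $s$ has become marked. If $x$ was added, then $e|s$ is the lowest common ancestor of $e$ and $x$. If $x$ was removed, then $e|s$ is above that node. In both cases $e|p$ lies on the path to $x$. All hints on this path are correct, so $(*)$ holds.

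A change of a splitter thus costs $O(w^2+\gamma\Delta L)$, and there are $O(1/\gamma)$ changes per update. The records need $O(w^2)$ words per splitter and $O(w)$ words for the root. We have proved the following.

\begin{lemma}\label{lem:multi}
A collection of $O(w)$ sets of total size $n$ can be maintained in $O(n+w)$ space with $O(\Delta L)$ update time, so that the following holds. Given a family $\cF$ and a range $[a,b]$ such that $(a,b]$ contains a splitter of some set of the collection, we can find in $O(|\cF|+\log L)$ time, for every $X\in\cF$, either the bucket of $X$ whose interval contains $\mu$ or the fact that $X\cap[a,b]=\emptyset$.
\end{lemma}

Let $I$ be one of $[a,b]$, $[a,\mu-1]$, and $[\mu,b]$. Starting from the bucket of $\mu$, we can \emph{scan} $X$ in $I$, that is, query every bucket whose interval meets $I$. All but two of these buckets have at least $\gamma$ points in $I$. Hence the $k'$ points of $X\cap I$ with $y<c$ are reported in time
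\begin{equation}\label{eq:scan}
O(1+|X\cap I|/\gamma+k').
\end{equation}

\section{Samples and Ranks}\label{sec:rank}
We now return to colors. Let $\beta=w^3$, so that $\gamma=\beta^2$.

\paragraph{Samples.}
The \emph{sample} of a dynamic colored set $P$ is defined as follows. We group the points of each color with parameter $\beta$. If a color has at least two groups, each of them contributes one uniformly random point. When a point joins such a group and brings its size to $s$, it replaces the sampled point with probability $1/s$. When the sampled point is deleted, or when groups are split or merged, we draw again in $O(\beta)$ time.

The groups do not depend on these random choices, and the sampled point of a group stays uniform. So an update that causes no split or merge changes the sample with probability at most $1/\beta$. An interval that meets three groups of one color contains the middle one. This gives the following fact.

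\begin{fact}\label{fact:sample}
The sample of $P$ has at most $|P|/\beta$ points, and $n$ updates of $P$ cause $O(n/\beta)$ updates of the sample in expectation. An interval without sampled points of color $c$ contains at most $8\beta$ points of $P$ of color $c$.
\end{fact}

Let $S_1$ be the sample of $S$, and let $S_2$ be the sample of $S_1$, drawn with independent random choices. A point enters $S_1$ before $S_2$ and leaves $S_2$ before $S_1$, so that always $S_2\subseteq S_1$. We write $n_i(I)$ for the number of distinct colors in $S_i\cap I$.

Both samples are stored as in Lemma~\ref{lem:slow}. In each of $S$, $S_1$, and $S_2$, the points of one color are linked in order, and a $y$-fast trie on the pairs (color, point) gives the position of a new point. By Fact~\ref{fact:sample}, all this takes $O(N)$ space and $O(\log w)$ time per update of $S$.

\paragraph{Ranks.}
The points of $S_1$ of color $c$ cut the real line into open intervals, the \emph{gaps} of color $c$. A point $e\in S\setminus S_1$ \emph{belongs} to the gap $J(e)$ of its own color that contains it. At most $8\beta$ points belong to a gap.

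Every gap is \emph{narrow} or \emph{wide}. Unbounded gaps are wide. A bounded gap $J$ is narrow if $n_1(J)\le w$ and wide if $n_1(J)\ge 2w$. Between these values it keeps its previous status, or is wide if it has just been created. We define
\[
\rk(e)=
\begin{cases}
0 & \text{if } e\in S_1,\\
n_2(J(e)) & \text{if } e\notin S_1 \text{ and } J(e) \text{ is narrow},\\
2w & \text{if } e\notin S_1 \text{ and } J(e) \text{ is wide}.
\end{cases}
\]
All ranks lie between $0$ and $2w$. The next lemma shows that a threshold on the rank keeps every color that $S_1$ misses, and discards almost all points of the very frequent colors.

\begin{lemma}\label{lem:rank}
Suppose that $S\cap[a,b]$ has $k$ colors and that $n_1([a,b])\le w$. Let $\theta=n_2([a,b])$.
\begin{enumerate}
\item[(a)] If the color of $e\in S\cap[a,b]$ does not occur in $S_1\cap[a,b]$, then $[a,b]\subseteq J(e)$ and $\rk(e)\ge\theta$.
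\item[(b)] Only $O(k\gamma)$ points of $S\cap[a,b]$ have rank at least $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The gap $J(e)$ meets $[a,b]$ and has no endpoint in it, so $[a,b]\subseteq J(e)$. Hence $n_2(J(e))\ge\theta$. Also $2w\ge\theta$.

(b) Consider a color $c$ that occurs in $[a,b]$. If $c$ does not occur in $S_2\cap[a,b]$, then two applications of Fact~\ref{fact:sample} show that it has $O(\beta^2)$ points in $[a,b]$.

Suppose that $c$ occurs in $S_2\cap[a,b]$. Then $\theta\ge1$, so the points of $S_1$ have rank less than $\theta$. A gap $J\subseteq[a,b]$ of color $c$ is bounded and has $n_1(J)\le w$, so it is narrow. It contains no point of $S_2$ of color $c$, and therefore $n_2(J)\le\theta-1$. At most two other gaps of color $c$ meet $[a,b]$, and at most $16\beta$ points belong to them. \qed
\end{proof}

One update of a sample can influence $\Theta(w)$ gaps. This is the reason for measuring the gaps of $S_1$ by the sparser sample $S_2$.

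\begin{lemma}\label{lem:maint}
The ranks and the pointers from points to their gaps can be maintained in $O(\log w)$ time per update. In expectation, $n$ updates of $S$ change $O(n)$ ranks.
\end{lemma}
\begin{proof}
Every point of $S_1$ has pointers to the two gaps that it bounds. A new point of $S$ obtains its gap from a neighbor of the same color, or starts an unbounded gap if it has no such neighbor. It remains to handle the updates of $S_1$ and $S_2$. Let their numbers be $m_1$ and $m_2$. In expectation $m_1=O(n/\beta)$ and $m_2=O(n/\beta^2)$.

We say that an update of $S_1$ or $S_2$ at $x$ \emph{touches} a bounded gap $J$ if $x\in J$ and $n_1(J)\le2w$ after the update. An existing gap can change its status, or the rank that it assigns, only if it is touched. Let the touched gaps have left endpoints $l_1<\dots<l_s$. These gaps all contain $x$, so their colors differ, and the first of them contains $l_2,\ldots,l_s$. Hence $s\le2w+1$.

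Lemma~\ref{lem:slow}(b), applied to $S_1$, gives $O(w^2)$ points that include $l_1,\ldots,l_s$. We examine the gaps that start at these points, and the $O(1)$ gaps created by the update. For each of them, Lemma~\ref{lem:slow}(a) gives $n_1$ and $n_2$, truncated at $2w+1$, in $O(w)$ time. So all changes are identified in $O(w^3)=O(\beta)$ time.

We count the events that force us to visit the points belonging to a gap. The updates of $S_1$ create $O(m_1)$ gaps. The updates of $S_2$ change the value $n_2$ of a narrow gap $O(wm_2)$ times. Between two consecutive changes of the status of a gap $J$, the number $n_1(J)$ moves in unit steps from $w$ to $2w$ or from $2w$ to $w$. Thus $J$ is touched by at least $w$ updates of $S_1$ in that period. Charging the first change of each gap to its creation, we get at most $O(m_1)+(2w+1)m_1/w=O(m_1)$ changes of status.

Each event costs $O(\beta)$ time and changes $O(\beta)$ ranks. The total is $O(\beta m_1+\beta wm_2)$, which is $O(n)$ in expectation. \qed
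\end{proof}

\section{Color Reporting with Fast Updates}\label{sec:main}
Fix $t$ with $\log w\le t\le w$. We store $S$ in the structure of~\cite{MPP05} and maintain the samples and ranks of Section~\ref{sec:rank}. We also keep one instance of Lemma~\ref{lem:multi}, which holds three kinds of sets.

\paragraph{The Base Set.}
The set $\{(e,\prv(e))\mid e\in S\}$ is a family by itself. We call its buckets \emph{base buckets}, and a dictionary maps every point to its base bucket. For a base bucket $G$ we maintain, in fusion trees, the smallest value $y(G)$ of $\prv(e)$ and the largest value $\rk(G)$ of $\rk(e)$ over $e\in G$. If $G$ has the interval $[l,r]$, then the points $(l,y(G))$ and $(r,y(G))$ are its \emph{proxies}. Their \emph{label} is $\rk(G)+2$.

\paragraph{Label Sets.}
For a label $\ell\in[2,2w+2]$ let $j(\ell)=\lfloor\log\ell\rfloor$ and $i(\ell)=\lfloor\log j(\ell)\rfloor$. A proxy with label $\ell$ lies in the three sets $A_\ell$, $B_{j(\ell)}$, and $C_{i(\ell)}$. The sets $A_\ell$ with the same $\lfloor\log\ell\rfloor$ form a family, and so do the sets $B_j$ with the same $\lfloor\log j\rfloor$. The treatment of the sets $C_i$ and the choice of $\Delta$ depend on $t$.
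\begin{itemize}
\item If $t<\log^3w$, we take $\Delta=2$, and all sets $C_i$ form one family. Its size is $O(\log\log w)$, and in this case $\log\log w=O(q(t))$.
\item If $t\ge\log^3w$, we take for $\Delta$ the largest power of two not exceeding $t^{1/3}$. Instead of the sets $C_i$ we store the unions $\bigcup_{i'>i}C_{i'}$, each as a family by itself. A proxy then lies in $O(\log\log w)$ sets, and $\Delta L\log\log w=O(t^{1/3}\log^2w)=O(t)$.
\end{itemize}
In both cases $\log L=O(q(t))$ and $\Delta L=O(t)$, and a proxy is inserted into all its sets, or deleted from them, in $O(t)$ time.

\begin{fact}\label{fact:cover}
For $0\le\theta\le w$, the proxies with label at least $\theta+2$ form a disjoint union of stored sets. These sets come from three families of total size $O(\theta+q(t))$.
\end{fact}
\begin{proof}
Let $\lambda=\theta+2$. Take the sets $A_\ell$ with $\ell\ge\lambda$ in the family of $A_\lambda$, the sets $B_j$ with $j>j(\lambda)$ in the family of $B_{j(\lambda)}$, and the sets $C_i$ with $i>i(\lambda)$ or their stored union. The three families have sizes at most $\lambda$, at most $\log\lambda$, and $O(q(t))$. \qed
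\end{proof}

\paragraph{Depth Sets.}
These sets serve the queries with more than $w$ colors. For $-1\le i<w$, the set $H_i$ contains $(e,\prv(e))$ if the lowest common ancestor of $e$ and $\prv(e)$ has depth $i$. We use $i=-1$ when $e$ is the first point of its color. The sets $H'_i$ are defined in the same way from $\nxt(e)$. The sets $H_i$ form one family and the sets $H'_i$ form another. This classification of points follows~\cite{M03,NV13}. Switching to a slower search when the answer is large is the filtering idea of~\cite{C86}, also used in~\cite{NV13}.

\paragraph{Answering Queries.}
We ask the structure of~\cite{MPP05} for a point of $S\cap[a,b]$ and stop if there is none. If the interval of its base bucket contains $[a,b]$, we report the colors of the points $e\in[a,b]$ of this bucket with $\prv(e)<a$, and we are done. Otherwise $(a,b]$ contains a splitter of the base set, so Lemma~\ref{lem:multi} applies to every family. We then ask for up to $w+1$ colors of $S_1\cap[a,b]$, which takes $O(1+k)$ time. There are two cases.

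\smallskip\noindent
\emph{Case 1: $n_1([a,b])\le w$.}
We output the colors of $S_1\cap[a,b]$ and compute $\theta=n_2([a,b])\le k$ in $O(1+k)$ time. We apply Lemma~\ref{lem:multi} to the three families of Fact~\ref{fact:cover}, and we scan the sets given by that fact for proxies in $[a,b]$ with $y<a$. We ignore the right proxy of a base bucket if its left proxy is also in $[a,b]$, so no bucket is found twice. In every base bucket that is found, we list the points $e\in[a,b]$ with $\prv(e)<a$. We output the color of $e$ if $e\notin S_1$ and $[a,b]\subseteq J(e)$.

The last test rejects exactly the colors that were obtained from $S_1$, so no color is output twice. Now let $c$ be a color that occurs in $S\cap[a,b]$ but not in $S_1\cap[a,b]$. Let $e$ be its leftmost point in $[a,b]$, and let $G$ be the base bucket of $e$. Then $y(G)<a$, and $\rk(G)\ge\theta$ by Lemma~\ref{lem:rank}(a). The interval of $G$ meets $[a,b]$ but does not contain it, so a proxy of $G$ lies in $[a,b]$. Hence $G$ is found and $c$ is output.

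We turn to the time. The three searches take $O(\theta+q(t))$. Of the base buckets with a proxy in $[a,b]$, all but two have their interval inside $[a,b]$. By Lemma~\ref{lem:rank}(b), the scanned sets therefore have $O(k\gamma)$ proxies in $[a,b]$ altogether. A bucket inside $[a,b]$ with $y(G)<a$ contains the leftmost point in $[a,b]$ of some color. So at most $k+2$ buckets are found, and at most $k$ points are listed in them. Summing~(\ref{eq:scan}) over the $O(\theta+q(t))$ sets, we obtain the bound $O(q(t)+k)$.

\smallskip\noindent
\emph{Case 2: $n_1([a,b])>w$.}
Then $k>w$. Let $d$ be the depth of $v$. A point $e\in[\mu,b]$ lies in some $H_i$ with $i\le d$ if and only if $\prv(e)<\mu$. A point $e\in[a,\mu-1]$ lies in some $H'_i$ with $i\le d$ if and only if $\nxt(e)\ge\mu$. Thus each color has exactly one such point in each half of the range in which it occurs.

We apply Lemma~\ref{lem:multi} to both families. For every $i\le d$, we scan $H'_i$ for all its points in $[a,\mu-1]$, and we scan $H_i$ for its points in $[\mu,b]$ with $\prv(e)<a$. This yields every color exactly once. By~(\ref{eq:scan}) the time is $O(w+k)=O(k)$.

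\paragraph{Updates and Space.}
An update of $S$ changes $\prv$ or $\nxt$ for $O(1)$ points. By Lemma~\ref{lem:maint} it also changes $O(1)$ ranks, in the expected amortized sense. Each of these changes causes $O(1)$ insertions and deletions in the base set and the depth sets, and replaces at most the two proxies of one base bucket. A split or merge of base buckets replaces $O(1)$ proxies and takes $O(\gamma)$ further time to rebuild fusion trees and pointers; there are $O(1/\gamma)$ of these per update. Together with the update of the structure of~\cite{MPP05}, the time is $O(t)$.

There are $O(w)$ sets. They hold $3N$ points and $O((1+N/\gamma)\log\log w)$ copies of proxies, so the space is $O(N+w)$. To remove the term $w$, we keep a small set $S$ only in the structure of Lemma~\ref{lem:small}, on the points $(e,\prv(e))$. We build the full structure by insertions when $N$ reaches $2w$, and discard it when $N$ falls to $w$. This does not change the amortized bounds. We arrive at our main result.

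\begin{theorem}\label{thm:main}
For every $t$ with $\log\log U\le t\le\log U$, there is an $O(N)$-space data structure that answers one-dimensional color reporting queries in
\[
O\Bigl(1+\log\frac{\log\log U}{\log t}+k\Bigr)
\]
time and supports insertions and deletions in $O(t)$ expected amortized time. In particular, queries take $O(\log\log\log U+k)$ time with updates in $O(\log\log U)$ time.
\end{theorem}

\setcounter{section}{0}
\renewcommand\thesection{A.\arabic{section}}

\section{Three-Sided Queries in a Bucket}
We prove Lemma~\ref{lem:small}. The points, sorted by $x$, are the leaves of a B-tree in which the nodes of each level are grouped with parameter $\lfloor w^{1/4}\rfloor$. The height of the tree is constant. The \emph{minimum} of a node is the lexicographically smallest pair $(y,x)$ below it.

An internal node stores two fusion trees, one on the $x$-values that separate its children and one on the minima of its children. It also stores the ranks of these minima, in the order of the children, as fields of $O(\log w)$ bits in one word. All fields can be compared with a given number by one multiplication and one subtraction~\cite{FW93}.

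When a child is added or removed, or its minimum changes, the fusion trees give its position and its old and new ranks. We adjust the other fields by $O(1)$ parallel comparisons, additions, and shifts. An update repeats this on one path to the root. A node that is split or merged is rebuilt in $O(w^{1/4})$ time, which is $O(1)$ amortized. A node uses space linear in its degree, so the total space is linear.

A query starts at the root. In a visited node, two rank queries identify the children whose ranges meet $[a,b]$. A third rank query and a parallel comparison identify those whose minimum has $y<c$. We extract these children in $O(1)$ time each and visit them. Every visited node lies on the search path of $a$ or $b$, or has a reported point below it. As the height is constant, the query takes $O(1+k)$ time.

\section{Color Reporting on a Sample}
We prove Lemma~\ref{lem:slow}. The structure combines the prefix dictionary of~\cite{MNSW98} with untruncated versions of the lists of~\cite{NV13}.

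Every node $u$ of $\cT$ with a point of $P$ below it is stored in a dictionary and has two lists. The list $\First(u)$ contains the leftmost point of each color below $u$, in increasing order. The list $\Last(u)$ contains the rightmost point of each color below $u$, in decreasing order. Each list is indexed by a balanced search tree. One more search tree, on the pairs (color, point), is used to keep the points of each color linked in order. The space is $O(1+w|P|)$. An update changes $O(1)$ entries in the lists of each of $w+1$ nodes, at a cost of $O(1+\log|P|)=O(w)$ per entry.

For (a), a range $[a,b]$ with $a=b$ needs one lookup. If $a<b$, we read $\Last$ of the left child of $v$ as long as the points are at least $a$. Then we read $\First$ of the right child as long as the points are at most $b$, skipping those whose predecessor of the same color in $P$ is at least $a$. We stop after $s$ colors. Every skipped point has a different color, and this color was already reported. So the time is $O(1+\min(s,k))$.

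For (b), the interval $[0,x-1]$ is the union of the leaf sets of at most $w$ nodes $u$. We return the first $2w+1$ entries of each of their lists $\Last(u)$. Let $l$ be as in the lemma, and let $u$ be the node above it. Then $l$ appears in $\Last(u)$. The entries before it lie in $(l,x)$ and have distinct colors, so there are at most $2w$ of them, and $l$ is returned.

\end{document}
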